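\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\tr}{\mathrm{trace}}
\newcommand{\BIC}{\mathrm{BIC}_{\gamma}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\e}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{alemma}{Lemma}[section]

\title{The Extended BIC for Gaussian Graphical Models\\ with Many More Nodes than Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extended Bayesian information criterion is a standard score for choosing the graph of a Gaussian graphical model. Foygel and Drton proved it consistent when the true graph and all its competitors are decomposable and the sample size $n$ exceeds the total number of parameters. We show that the competitors may be arbitrary sparse graphs. For a decomposable true graph on $p$ nodes it then suffices that $n\gg(d^2+\theta^{-2})\log(np)$, where $d$ bounds the degrees and $\theta$ is the normalized minimum signal. Thus $p$ and the number of true edges may both be nearly exponential in $n$. We also prove consistency for non-decomposable true graphs, among them well-conditioned lattices of nearly exponential size. Counterexamples show that our condition on the penalty has the exact constant, that our condition on the signal has the exact order, and that our condition on the true degree is sharp up to logarithms. A last example shows that the theorem of Foygel and Drton becomes false if decomposability is simply deleted from its statement.
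\end{abstract}

\section{Introduction}

We study the recovery of the graph of a Gaussian graphical model from data. The model given by an edge set $E$ on $p$ nodes consists of the normal distributions whose inverse covariance matrix vanishes at the off-diagonal positions outside $E$; see \cite{lauritzen}. From $n$ independent observations we wish to find the smallest edge set $E_0$ whose model contains the true distribution.

The extended Bayesian information criterion (EBIC) of Foygel and Drton \cite{fd} gives a candidate $E$ the score
\begin{equation}\label{eq:ebic}
\BIC(E)=-2\hat l(E)+\pi_n|E|,\qquad \pi_n=\log n+4\gamma\log p,
\end{equation}
where $\hat l(E)$ is the maximized log-likelihood and $\gamma\ge0$. It extends the criterion of \cite{schwarz} along lines developed for regression in \cite{bogdan,chen}. The main theorem of \cite{fd} concerns a search over decomposable graphs with at most $q$ edges, and requires in particular that $(p+2q)\log p=o(n)$. In applications the criterion is used with $p>n$, on lists of graphs that are rarely decomposable. Our Main Theorem (Section~\ref{sec:main}) covers this use, and Section~\ref{sec:examples} examines how far its conditions are necessary.

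The later results known to us that score whole graphs by their likelihood also limit the total size of the true graph. Gao et al.\ \cite{gao} let $p$ diverge with a bounded set of true edges. For Bayesian selection among decomposable graphs, Niu et al.\ \cite{niu} take $p$ to be at most a fractional power of $n$. Lee and Cao \cite{leecao} allow $p\gg n$, but their strong selection consistency requires $|E_0|=O((n/\log p)^{1/3})$. None of these results covers a connected graph with $p>n$.

Other estimators are known to succeed with a sample size logarithmic in $p$. They include the graphical lasso \cite{friedman} under an irrepresentability condition \cite{ravikumar}, nodewise methods \cite{mb,misra}, and penalized pseudo-likelihood \cite{behdin}. A nodewise EBIC for Ising models is studied in \cite{bd}. These analyses do not apply to \eqref{eq:ebic}, whose likelihood does not split into terms for single nodes. The difference matters: the sample size in \cite{misra} is linear in the degree, whereas we show that \eqref{eq:ebic} can require a quadratic one.

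Our main tool is a comparison inequality. Given the fit of a decomposable true model, the slightly shrunken residual covariance matrix is dominated in convex order by a centered Wishart matrix, whatever the value of $p$. Unlike the Beta distribution theory used in \cite{fd}, this involves no assumption on the competing graph.

\section{Consistency of the extended BIC in high dimensions}\label{sec:main}

\subsection{Notation and definitions}

Let $X_1,\dots,X_n$ be independent $N(0,\Sigma_0)$ vectors, and let $E_0$ be the off-diagonal support of $\Theta_0=\Sigma_0^{-1}$. As in \cite{fd}, an edge stands for both of its matrix positions, and $\Delta$ is the diagonal. Let $\cL(E)$ be the space of symmetric matrices supported on $\Delta\cup E$. With $S=\frac1n\sum_iX_iX_i^T$, put
\[
l_n(\Theta)=\frac n2\left[\log\det\Theta-\tr(S\Theta)\right],\qquad
\hat l(E)=\sup\{l_n(\Theta):\Theta\in\cL(E),\ \Theta\succ0\}.
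\]
We write $\ip AB=\tr(A^TB)$. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $|\cdot|_1$ and $|\cdot|_\infty$ are entrywise norms. The matrix $B_E$ agrees with $B$ on $E$ and is zero elsewhere.

The candidates form the class $\cE_d$ of all edge sets whose adjacency matrix has spectral norm at most $d$. This class is closed under taking subsets. It contains every graph of maximum degree at most $d$ and every graph with at most $d^2/2$ edges.

We keep three quantities from \cite{fd}:
\[
\sigma^2_{\max}=\max_j(\Sigma_0)_{jj},\qquad \lambda_{\max}=\|\Theta_0\|,\qquad \theta_0=\min_{\{j,k\}\in E_0}|(\Theta_0)_{jk}|,
\]
with $\theta_0=\infty$ if $E_0$ is empty. In addition, $d_0$ is one more than the maximum degree of $E_0$, $r=p+|E_0|$ is the dimension of the true model, and $K=\|\Theta_0\|\|\Sigma_0\|$ is the condition number. Finally, $\nu$ is the least constant such that
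\[
|B|_\infty\le\nu\lambda_{\max}^2\,|(\Sigma_0B\Sigma_0)_{\Delta\cup E_0}|_\infty\quad\text{for all }B\in\cL(E_0).
\]
This is a normalized version of the inverse Fisher information norm used in \cite{ravikumar}. If every ball of radius $t$ in $E_0$ has at most $\mathrm{vol}(t)$ nodes, then (Appendix~\ref{app:nu})
\begin{equation}\label{eq:nu}
\nu\le \mathrm{vol}(1)+\sum_{t\ge0}\mathrm{vol}(t+2)\,(1-K^{-2})^t.
\end{equation}

\subsection{Main result}

Fix $C,\gamma_0>0$ and $\gamma\ge0$. All other quantities may depend on $n$. As $n\to\infty$, we assume
\begin{equation}\label{eq:cond}
\left\{\begin{array}{l}
p\to\infty,\quad d_0\le d,\quad \sigma^2_{\max}\lambda_{\max}\le C,\\[2pt]
\gamma+\frac{\log n}{4\log p}\ge1+\gamma_0\ \text{ for large }n,\\[2pt]
\Big(d^2+\frac{\lambda^2_{\max}}{\theta_0^2}\Big)\log(np)=o(n).
\end{array}\right.
\end{equation}
We also assume that the true model satisfies \emph{any one} of the following:
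\begin{equation}\label{eq:abc}
\text{(a) $E_0$ is decomposable;}\quad
\text{(b) } r\min\{r,d_0K^2\}=O(n);\quad
\text{(c) } \nu^2(d_0K)^6\log p=o(n).
\end{equation}

\begin{mtheorem}
Under \eqref{eq:cond} and any one of the conditions in \eqref{eq:abc}, with probability tending to $1$,
\[
\BIC(E)>\BIC(E_0)\quad\text{for all }E\in\cE_d\setminus\{E_0\}.
\]
\end{mtheorem}

Case (a) contains the theorem of \cite{fd}. That theorem assumes $\sigma^2_{\max}\lambda_{\max}\le C$ and $\gamma>1-\frac1{4\kappa}$, with $\log p/\log n\to\kappa$ (the form in which the growth condition is used in its proof), together with $|E_0|\le q$ and
\begin{equation}\label{eq:old}
(p+2q)\,\frac{\lambda_{\max}^2}{\theta_0^2}\,\log p=o(n).
\end{equation}
Each row of $\Theta_0$ has length at most $\lambda_{\max}$, so $d_0\le\min\{p,2\lambda^2_{\max}/\theta_0^2\}$ for nonempty $E_0$. Hence \eqref{eq:cond} holds with $d^2=2(p+2q)\lambda^2_{\max}/\theta_0^2$, and $\cE_d$ contains all graphs with at most $q$ edges.

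The gain is largest for bounded $d$ and bounded $\lambda_{\max}/\theta_0$. There, case (a) replaces $p\log p=o(n)$ by $\log p=o(n)$. By \eqref{eq:nu}, case (c) gives the same range for cycles, lattices and all other graphs of polynomial growth when $K$ is bounded. Case (b) covers every true graph with $r=O(\sqrt n)$. If $K$ is bounded, it also covers every true graph satisfying \eqref{eq:old}.

The proof combines two likelihood bounds. The first charges a candidate for \emph{each} true edge it omits, which is what removes the factor $p+2q$. It treats false edges crudely.

\begin{theorem}\label{thm:1}
Under the assumptions of the Main Theorem, with probability tending to $1$, every $E\in\cE_d$ satisfies
\[
\hat l(E)-\hat l(E_0)\le 288\,C^2|E\setminus E_0|\log p-\frac{n\,|E_0\setminus E|}{128\max\{d^2,\lambda^2_{\max}/\theta_0^2\}}.
\]
\end{theorem}

The second has the exact constant for false edges, however many there are.

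\begin{theorem}\label{thm:2}
Under the same assumptions, for each fixed $\delta>0$, with probability tending to $1$, every $E\in\cE_d$ satisfies
\[
\hat l(E\cup E_0)-\hat l(E_0)\le(2+\delta)\,|E\setminus E_0|\log p.
\]
\end{theorem}

\begin{proof}[Proof of the Main Theorem]
Take $\delta=\gamma_0$ and fix $w\in(0,1)$ with $288C^2w<\gamma_0$. Let $m=|E\setminus E_0|$ and $s=|E_0\setminus E|$. Since $\hat l(E)\le\hat l(E\cup E_0)$, we may average the two bounds with weights $w$ and $1-w$ to get
\[
\hat l(E)-\hat l(E_0)\le(2+\gamma_0+288C^2w)\,m\log p-\frac{wn\,s}{128\max\{d^2,\lambda^2_{\max}/\theta_0^2\}}.
\]
By \eqref{eq:cond}, for large $n$ the coefficient of $m$ is less than $\pi_n/2$ and that of $-s$ is greater than $\pi_n/2$. Hence $2(\hat l(E)-\hat l(E_0))<\pi_n(m-s)=\pi_n(|E|-|E_0|)$ unless $m=s=0$.
\end{proof}

Theorems~\ref{thm:1} and~\ref{thm:2} are proved in Section~\ref{sec:proofs}.

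\section{Counterexamples}\label{sec:examples}

We test the conditions of the Main Theorem on models for which the behavior of the criterion can be derived analytically.

\subsection{Design}

\emph{Two hubs.} Let $k=p-2$. The first two variables have inverse covariance matrix $\Omega$, with unit diagonal and $\Omega_{12}=-\frac n{2(n+k)}$. Each other variable is $\beta=(2k)^{-1/2}$ times their sum, plus independent standard normal noise. Nodes $1$ and $2$ are then adjacent to each other and to all other nodes, and there are no further edges.

\emph{Linked tree.} Fix $\kappa\in(\frac12,1)$ and $\alpha>0$ with
\begin{equation}\label{eq:alpha}
\kappa(1+10\alpha)<1<\kappa(2-8\alpha).
\end{equation}
Take a complete binary tree of depth $h$, with $k=2^{h-2}\asymp n^\kappa$. Give it the Gaussian Markov distribution with unit variances and correlation $\rho=2^{-\alpha}$ along each edge. Call the children of the root $1$ and $2$. List the pairs of sibling leaves below $1$ as $(i_t,i_t')$ and those below $2$ as $(j_t,j_t')$, for $t=1,\dots,k$. Add independent standard normal variables at new nodes $b_1,\dots,b_k$, and let $\Theta_*$ be the resulting inverse covariance matrix. Now set
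\[
\Theta_0=\Theta_*+\theta\sum_{t=1}^k(e_{b_t}v_t^T+v_te_{b_t}^T),\qquad
v_t=e_{i_t}-e_{i_t'}+e_{j_t}-e_{j_t'},\qquad\theta=k^{-5\alpha},
\]
where the $e_j$ are coordinate vectors. Thus each $b_t$ is joined to four leaves.

\subsection{Results}

\begin{theorem}\label{thm:3}
Fix $\gamma\ge0$. In each of the following cases, with probability tending to $1$, some graph differing from $E_0$ in one edge has a smaller value of $\BIC$ than $E_0$.
\begin{enumerate}
\item[(i)] $\Theta_0=I$, $p\to\infty$ and $\limsup\big(\gamma+\frac{\log n}{4\log p}\big)<1$.
\item[(ii)] $\Theta_0$ has unit diagonal and a single edge, $\pi_n=o(n)$ and $n\theta_0^2\le\pi_n/2$.
\item[(iii)] The two-hub model with $n\log n=o(p^2)$ and $p\log n=o(n)$. Here $E_0$ is decomposable, $K$ is bounded, $(\lambda^2_{\max}/\theta_0^2)\log(np)=o(n)$ and $d_0=p$.
\item[(iv)] The linked tree. Here $p\asymp r\asymp n^\kappa$, the maximum degree is $4$, $\sigma^2_{\max}\lambda_{\max}$ is bounded, and \eqref{eq:old} holds with $q=|E_0|+1$.
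\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:examples}. Parts (i) and (ii) are elementary, and (i) reflects the known size of the largest sample correlation \cite{jiang}. They show that neither the threshold for $\gamma$ nor the order of the signal condition can be improved.

Parts (iii) and (iv) arise because biases of order $1/n$ from many parts of the graph accumulate on one pair of nodes. In (iii) they cancel a true edge. So the term $d_0^2$ cannot be replaced by a smaller power, even for a decomposable and well-conditioned true model. In (iv) they create a false edge. So some condition such as \eqref{eq:abc} is needed even under \eqref{eq:old}, and the exponent in $r=O(\sqrt n)$ is optimal when $K$ is unrestricted. A threshold of order $\sqrt n$ on the dimension is familiar from general exponential families \cite{portnoy}.

\section{Discussion}

For decomposable true graphs and well-conditioned lattices, the sample size needed by the EBIC depends on the size of the graph only through $\log p$. Since the Main Theorem is uniform over $\cE_d$, it applies to any data-dependent list of graphs in $\cE_d$ that contains $E_0$. One example is the part of the graphical lasso path lying in $\cE_d$, refitted by maximum likelihood, whenever the path passes through $E_0$. For the chain and double chain simulated in \cite{fd}, with $p\asymp n^\kappa$, the choice $\gamma=1$ is consistent for every $\kappa$. By Theorem~\ref{thm:3}(i), exhaustive search with the common choice $\gamma=1/2$ can fail once $\kappa>1/2$.

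Some questions remain open. Our two bounds on $d_0^2$ differ by a factor of order $\log^2n$, and we have not shown that the same restriction is needed for the competitors. We also do not know whether bounded $K$ and $d_0$ suffice when $p\gg n$ and the true graph is non-decomposable with exponential growth.

\section{Proofs}\label{sec:proofs}

Rescaling the data changes neither the likelihood ratios nor our assumptions, so we take $\lambda_{\max}=1$. Then $\Sigma_0\succeq I$, $\|\Sigma_0\|=K$ and $\sigma^2_{\max}\le C$. Put
\[
\eta=\sqrt{(\log p)/n},\qquad a=6C\eta.
\]
Under \eqref{eq:cond}, $d\eta\to0$ and $\eta/\theta_0\to0$. Let $\hat\Theta=\hat\Sigma^{-1}$ be the maximum likelihood estimate in the true model, and let $R=S-\hat\Sigma$. By the likelihood equations, $R$ vanishes on $\Delta\cup E_0$.

\subsection{Preliminaries}

Let $\phi(x)=x-\log(1+x)$ for $x>-1$, and $\phi(x)=\infty$ otherwise. For $\Sigma\succ0$ and symmetric $B$, let $\psi_\Sigma(B)$ be the sum of $\phi$ over the eigenvalues of $\Sigma^{1/2}B\Sigma^{1/2}$. It equals $\tr(\Sigma B)-\log\det(I+\Sigma B)$ when $\Sigma^{-1}+B\succ0$. It is strictly convex in $B$ on this domain and has compact sublevel sets. Direct calculation gives
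\begin{align}
l_n(\hat\Theta+B)-l_n(\hat\Theta)&=\tfrac n2\big[-\ip BR-\psi_{\hat\Sigma}(B)\big],\label{eq:lr}\\
\EE\exp\big(-\tfrac n2\ip B{S^*-\Sigma}\big)&=\exp\big(\tfrac n2\psi_\Sigma(B)\big),\label{eq:mgf}
\end{align}
where $S^*$ is the sample covariance matrix of $n$ draws from $N(0,\Sigma)$. As $\phi(x)\le x^2$ for $x\ge-\frac12$,
\begin{equation}\label{eq:quad}
\psi_\Sigma(B)\le\|\Sigma^{1/2}B\Sigma^{1/2}\|_F^2\quad\text{if }\|\Sigma^{1/2}B\Sigma^{1/2}\|\le\tfrac12.
\end{equation}
Moreover,
\begin{equation}\label{eq:mono}
\psi_{\Sigma'}(B)\ge\psi_\Sigma(B)\quad\text{if }\Sigma'\succeq\Sigma.
\end{equation}
Indeed, by the Courant--Fischer formula, passing from $\Sigma$ to $\Sigma'$ multiplies each ordered eigenvalue by a factor of at least $1$, and $\phi$ increases away from $0$ on both sides.

Our first lemma is the comparison inequality. The uniform distribution of regression residuals on a sphere is classical, and is used for conditional resampling in graphical models in \cite{lin}. We combine it with a coupling to independent Gaussian vectors.

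\begin{lemma}\label{lem:cx}
Let $E_0$ be decomposable, $n>d_0$ and $c=1-d_0/n$. There is a matrix $S^*$ which, given $\hat\Sigma$, is distributed as the sample covariance matrix of $n$ draws from $N(0,\hat\Sigma)$, and which satisfies $\EE[S^*-\hat\Sigma\mid X_1,\dots,X_n]=cR$. Consequently, for any symmetric $B$ that is a function of $\hat\Sigma$,
\[
\EE\big[\exp\big(-\tfrac n2\ip B{cR}\big)\,\big|\,\hat\Sigma\big]\le\exp\big(\tfrac n2\psi_{\hat\Sigma}(B)\big).
\]
\end{lemma}

\begin{proof}
Number the nodes so that the set $\pa(k)$ of earlier neighbors of each node $k$ is complete. The model is then parametrized by the unrestricted coefficients $\beta_k$ and residual variances $s_k$ of the regressions of $k$ on $\pa(k)$, and it is fitted by least squares \cite{lauritzen}. Let $x_k\in\mathbb R^n$ be the $k$th column of the data matrix, and write
\begin{equation}\label{eq:reg}
x_k=x_{\pa(k)}\hat\beta_k+\sqrt{n\hat s_k}\;\xi_k.
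\end{equation}
Here $\xi_k$ is a unit vector in the orthogonal complement $H_k$ of the columns of $x_{\pa(k)}$. This space has dimension $n_k=n-|\pa(k)|\ge n-d_0+1$. Put $t_k=(\hat\beta_k,\hat s_k)$, so that $t=(t_1,\dots,t_p)$ is in one-to-one correspondence with $\hat\Sigma$.

Given $x_1,\dots,x_{k-1}$, the vector $\xi_k$ is uniform on the unit sphere of $H_k$ and independent of $t_k$. The conditional law of $t_k$ depends only on $S_{\pa(k),\pa(k)}$. Since $\pa(k)$ is complete, this block equals $\hat\Sigma_{\pa(k),\pa(k)}$, which is a function of $t_1,\dots,t_{k-1}$. The joint law therefore factors as
\[
\prod_k\PP(dt_k\mid t_1,\dots,t_{k-1})\ \prod_k\mathrm{Unif}_{H_k}(d\xi_k).
\]
Condition on $t$ from now on. By the factorization, $\xi_k$ is still uniform on the sphere of $H_k$ given $\xi_1,\dots,\xi_{k-1}$. Let $\Xi$ have columns $\xi_k$. Solving \eqref{eq:reg} expresses the data matrix as $\sqrt n\,\Xi L^T$, where $L$ depends only on $t$ and $LL^T=\hat\Sigma$. Thus $R=L(\Xi^T\Xi-I)L^T$.

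Given $\Xi$, draw the following variables, all independently: $\varrho_k\ge0$ with $\varrho_k^2\sim\chi^2_{n_k}$, a standard Gaussian vector $y_k$ in $H_k^\perp$, and a sign $\zeta_k$ with mean $\sqrt{cn}/\EE\varrho_k$. Such a sign exists because $\mathrm{Var}(\varrho_k)\le1$ by the Gaussian Poincar\'e inequality, so that $(\EE\varrho_k)^2\ge n_k-1\ge cn$. Let
\[
g_k=\zeta_k\varrho_k\xi_k+y_k.
\]
Given $(\xi_j,g_j)_{j<k}$, the vector $\zeta_k\xi_k$ is uniform on the sphere of $H_k$, so $g_k\sim N(0,I_n)$. Hence the matrix $G$ with columns $g_k$ has independent standard normal entries, and $S^*=LG^TGL^T/n$ has the stated law.

Given $\Xi$, on the other hand, the $g_k$ are independent, with mean $\sqrt{cn}\,\xi_k$ and expected squared length $n$. Therefore $\EE[G^TG/n-I\mid\Xi]=c(\Xi^T\Xi-I)$, both sides having zero diagonal. This proves the first claim. The second follows from Jensen's inequality and \eqref{eq:mgf}.
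\end{proof}

The next two lemmas are deterministic. They use the duality between likelihood maximization and covariance completion \cite{dempster}, and do not require $B$ to be small.

\begin{lemma}\label{lem:growth}
Let $\Sigma\succeq I/2$, $F\in\cE_d$ and $0\le t\le\frac1{4d}$. Then every symmetric $B$ satisfies
\[
\psi_\Sigma(B)\ge t|B_F|_1-8t^2|F|.
\]
\end{lemma}

\begin{proof}
Let $\Theta=\Sigma^{-1}$. We may assume $\Theta+B\succ0$. Let $D=-t\,\mathrm{sign}(B_F)$, taken entrywise. Then $\|D\|\le td\le\frac14$ and $\|D\|_F^2\le2t^2|F|$. The matrix $M=(\Sigma+D)(\Theta+B)$ has positive eigenvalues, so $\tr M-\log\det M\ge p$. Expanding this inequality gives
\[
\psi_\Sigma(B)+\psi_\Theta(D)\ge-\ip BD=t|B_F|_1.
\]
Since $\|\Theta\|\le2$, \eqref{eq:quad} gives $\psi_\Theta(D)\le4\|D\|_F^2\le8t^2|F|$.
\end{proof}

\begin{lemma}\label{lem:J}
Let $\Sigma\succeq I/2$ and $16ad\le1$. Let $F\in\cE_d$ be disjoint from $E_0$, with $m$ edges. For symmetric $T$ supported on $F$ with $|T|_\infty\le2a$, the supremum
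\[
J_\Sigma(T)=\sup_{B\in\cL(E_0\cup F)}\{-\ip BT-\psi_\Sigma(B)\}
\]
is attained at a unique $B_T$, and $|(B_T)_F|_1\le64am$. For two such matrices, $J_\Sigma(T')\le J_\Sigma(T)+64am|T'-T|_\infty$.
\end{lemma}

\begin{proof}
The objective is at most $2a|B_F|_1-\psi_\Sigma(B)$. By Lemma~\ref{lem:growth} with $t=4a$, this is bounded both by $64a^2m-\psi_\Sigma(B)/2$ and by $128a^2m-2a|B_F|_1$. The first bound shows that a maximizer exists, and strict convexity makes it unique. The second bound and $J_\Sigma(T)\ge0$ give $|(B_T)_F|_1\le64am$. For the last claim, evaluate the objective for $T$ at $B_{T'}$.
\end{proof}

It remains to describe the fit of the true model. Write $\tilde B=\Sigma_0^{1/2}B\Sigma_0^{1/2}$, and let $\cP$ be the orthogonal projection onto $\tilde\cL=\{\tilde B:B\in\cL(E_0)\}$. Define
\[
W=\Theta_0^{1/2}S\Theta_0^{1/2}-I,\qquad
A=\Sigma_0^{1/2}\hat\Theta\Sigma_0^{1/2}-I,\qquad
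R_0=\Sigma_0^{1/2}(W-\cP W)\Sigma_0^{1/2}.
\]
The matrix $R_0$ is the linear approximation to $R$, and it too vanishes on $\Delta\cup E_0$. For symmetric $M\succ-I$ put $Q(M)=M^2(I+M)^{-1}\succeq0$, so that $(I+M)^{-1}-I=Q(M)-M$. Consider the following events, each of which includes the existence of $\hat\Theta$:
\begin{align*}
\cA_1&=\big\{\|\hat\Theta\|\le2,\ \ |\hat\Theta-\Theta_0|_\infty\le\theta_0/2,\ \ |R|_\infty\le a\big\},\\
\cA_2(\e)&=\big\{\|A\|\le\e,\ \ \|\cP W\|\le\e,\ \ |R-R_0|_\infty\le\e a\big\}.
\end{align*}

\begin{lemma}\label{lem:oracle}
Assume \eqref{eq:cond}. In each of the cases (a), (b) and (c), $\PP(\cA_1)\to1$. In cases (b) and (c), also $\PP(\cA_2(\e))\to1$ for every fixed $\e>0$.
\end{lemma}

The proof is in Appendix~\ref{app:oracle}.

\subsection{Non-asymptotic versions of the theorems}

Throughout this subsection we assume $d_0\le d$ and $16ad\le1$.

\begin{theorem}\label{thm:4}
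Let $\mu=\min\{\theta_0,1/d\}$. On $\cA_1$, every $E\in\cE_d$ satisfies
\[
\hat l(E)-\hat l(E_0)\le8na^2|E\setminus E_0|-\frac{n\mu^2}{128}|E_0\setminus E|.
\]
\end{theorem}

\begin{proof}
Let $F=E\setminus E_0$ and $H=E_0\setminus E$. Both lie in $\cE_d$. Take a positive definite $\Theta\in\cL(E)$ and put $B=\Theta-\hat\Theta$. Since $\hat\Sigma\succeq I/2$, Lemma~\ref{lem:growth} with $t=2a$ gives
\[
-\ip BR\le a|B_F|_1\le\tfrac12\psi_{\hat\Sigma}(B)+16a^2|F|.
\]
By \eqref{eq:lr}, $l_n(\Theta)-l_n(\hat\Theta)\le8na^2|F|-\frac n4\psi_{\hat\Sigma}(B)$. Next, $B_H=-\hat\Theta_H$ has $2|H|$ entries of absolute value at least $\mu/2$. Lemma~\ref{lem:growth}, applied to $H$ with $t=\mu/16$, gives $\psi_{\hat\Sigma}(B)\ge\mu^2|H|/32$. Take the supremum over $\Theta$.
\end{proof}

\begin{theorem}\label{thm:5}
Let $x>0$, and let $1/\e\ge2$ be an integer. Put $\cA=\cA_1$ if $E_0$ is decomposable and $d_0\le\e n$, and put $\cA=\cA_1\cap\cA_2(\e)$ otherwise. With probability at least $\PP(\cA)-e^{-x}$, every $E\in\cE_d$ satisfies
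\[
\hat l(E\cup E_0)-\hat l(E_0)\le|E\setminus E_0|\,\big(2\log p+\log(1/\e)+x+160\,\e na^2\big).
\]
\end{theorem}

\begin{proof}
Fix $F\in\cE_d$, disjoint from $E_0$, with $m\ge1$ edges. By \eqref{eq:lr},
\[
\hat l(E_0\cup F)-\hat l(E_0)=\tfrac n2J_{\hat\Sigma}(R_F).
\]
Divide $[-a,a]$ into $1/\e$ equal intervals. Let $\mathcal T_F$ consist of the $\e^{-m}$ symmetric matrices supported on $F$ whose entries on $F$ are midpoints of these intervals. On $\cA$, some $T\in\mathcal T_F$ has $|T-R_F|_\infty\le\e a$. For each fixed $T\in\mathcal T_F$ we construct a variable $Z_{F,T}$ with $\EE e^{Z_{F,T}}\le1$ such that
\begin{equation}\label{eq:goal}
\tfrac n2J_{\hat\Sigma}(R_F)\le Z_{F,T}+160\,\e na^2m\quad\text{on }\cA\cap\{|T-R_F|_\infty\le\e a\}.
\end{equation}
This suffices. There are at most $(p^2/2)^m$ sets $F$ with $m$ edges. By Markov's inequality, the probability that any $Z_{F,T}$ exceeds $|F|(2\log p+\log(1/\e)+x)$ is therefore at most $\sum_{m\ge1}(e^{-x}/2)^m\le e^{-x}$.

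\emph{Decomposable case.} On $\{\hat\Sigma\succeq I/2\}$, let $B$ be the maximizer for $J_{\hat\Sigma}(T)$, and elsewhere let $B=0$. Then $B$ is a function of $\hat\Sigma$. By Lemma~\ref{lem:cx},
\[
Z_{F,T}=\tfrac n2\big[-\ip B{cR}-\psi_{\hat\Sigma}(B)\big]
\]
satisfies $\EE e^{Z_{F,T}}\le1$. On the event in \eqref{eq:goal} we have $|T-cR_F|_\infty\le2\e a$. So Lemma~\ref{lem:J} gives
\[
J_{\hat\Sigma}(R_F)\le J_{\hat\Sigma}(T)+64\e a^2m\le\tfrac2nZ_{F,T}+192\e a^2m.
\]

\emph{General case.} Let $B$ be the maximizer for $J_{\Sigma_0}(T)$, which is deterministic, and set
\[
Z_{F,T}=l_n(\Theta_0+B)-l_n(\Theta_0)=\tfrac n2\big[-\ip{\tilde B}W-\psi_{\Sigma_0}(B)\big].
\]
Then $\EE e^{Z_{F,T}}=1$. On the event in \eqref{eq:goal} we have $\hat\Sigma\succeq\Sigma_0/(1+\e)$, so \eqref{eq:mono} gives $J_{\hat\Sigma}(R_F)\le J_{\Sigma_0}((1+\e)R_F)$. Both $(1+\e)R_F$ and $(R_0)_F$ are entrywise within $2\e a$ of $T$. By Lemma~\ref{lem:J},
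\begin{align*}
J_{\hat\Sigma}(R_F)\le J_{\Sigma_0}(T)+128\e a^2m
&\le-\ip B{R_0}-\psi_{\Sigma_0}(B)+256\e a^2m\\
&=\tfrac2nZ_{F,T}+\ip{\tilde B}{\cP W}+256\e a^2m.
\end{align*}
The first-order condition for $B$ says that $D=(\Theta_0+B)^{-1}-\Sigma_0$ agrees with $T$ on $\Delta\cup E_0\cup F$. In particular $D$ vanishes on $\Delta\cup E_0$, so $\Theta_0^{1/2}D\Theta_0^{1/2}=Q(\tilde B)-\tilde B$ is orthogonal to $\tilde\cL$. Also,
\[
\tr\,Q(\tilde B)=-\ip{\tilde B}{(I+\tilde B)^{-1}-I}=-\ip BD=-\ip BT\le64a^2m.
\]
Hence $\ip{\tilde B}{\cP W}=\ip{Q(\tilde B)}{\cP W}\le\|\cP W\|\,\tr\,Q(\tilde B)\le64\e a^2m$, and \eqref{eq:goal} follows.
\end{proof}

To pass to the asymptotic statements, note that $na^2=36C^2\log p$. Under \eqref{eq:cond}, for fixed $\e$, the inequalities $16ad\le1$ and $d_0\le\e n$ hold for large $n$. Lemma~\ref{lem:oracle} and Theorem~\ref{thm:4} then give Theorem~\ref{thm:1}. Lemma~\ref{lem:oracle} and Theorem~\ref{thm:5}, with $x=\sqrt{\log p}$ and a fixed $\e<\delta/(5760C^2)$, give Theorem~\ref{thm:2}.

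\appendix
\section{Appendix}

We prove Lemma~\ref{lem:oracle}, the bound \eqref{eq:nu} and Theorem~\ref{thm:3}. The normalization $\lambda_{\max}=1$ remains in force in the first two subsections. ``With high probability'' means with probability tending to $1$.

\subsection{The fit of the true model}\label{app:oracle}

We begin with a fixed-point argument of the kind used in \cite{ravikumar}. It does not depend on the normalization.

\begin{alemma}\label{lem:fix}
Let $\|\cdot\|_\diamond$ be a norm on symmetric matrices that dominates $\|\cdot\|$, and let $\Lambda\ge2$. Suppose that $\|Q(M)\|_\diamond$ and $\|\cP Q(M)\|_\diamond$ are at most $\Lambda\|M\|_\diamond^2$ whenever $\|M\|_\diamond\le\frac12$. If $w=\|\cP W\|_\diamond\le\frac1{4\Lambda}$, then $\hat\Theta$ exists, $\|A\|_\diamond\le2w$, and
\begin{equation}\label{eq:fix}
A=-\cP W+\cP Q(A),\qquad R=R_0-\Sigma_0^{1/2}\big(Q(A)-\cP Q(A)\big)\Sigma_0^{1/2}.
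\end{equation}
\end{alemma}

\begin{proof}
Since $w+4\Lambda w^2\le2w$, the continuous map $M\mapsto-\cP W+\cP Q(M)$ sends the ball $\{M\in\tilde\cL:\|M\|_\diamond\le2w\}$ into itself. By Brouwer's theorem it has a fixed point $M$. This point satisfies $I+M\succ0$ and $\cP[(I+M)^{-1}-I-W]=0$, which are the likelihood equations. By strict concavity of $l_n$, the estimate exists and $A=M$. The second identity follows from $\Theta_0^{1/2}R\Theta_0^{1/2}=W+A-Q(A)$.
\end{proof}

We also need two probabilistic facts. First, suppose a random symmetric matrix $W'$ satisfies $\EE\exp(-\frac n2\ip B{W'})\le\exp(\frac n2\psi_I(B))$ for all symmetric $B$. If $5\eta\le1$, then for every fixed matrix $U$,
\begin{equation}\label{eq:tail}
\PP\{|\ip U{W'}|>5\eta\|U\|_F\}\le2e^{-25n\eta^2/8}\le2p^{-3}.
\end{equation}
To see this, reduce to symmetric $U$ with $\|U\|_F=1$, take $B=\pm\frac52\eta U$, and use \eqref{eq:quad} and Markov's inequality. By \eqref{eq:mgf} the bound applies to $W$. Since $\cP$ and $I-\cP$ are Frobenius contractions, a union bound gives, with high probability,
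\begin{equation}\label{eq:entries}
|S-\Sigma_0|_\infty\le5C\eta,\qquad|R_0|_\infty\le5C\eta,\qquad|\Theta_0^{1/2}(\cP W)\Theta_0^{1/2}|_\infty\le5\eta.
\end{equation}

Second, let $A_1,\dots,A_r$ be an orthonormal basis of $\tilde\cL$. The matrix $\cP W$ is an average of $n$ independent copies of $Y=\cP(zz^T-I)$, where $z\sim N(0,I)$. The coordinates $\ip{A_i}Y$ are centered Gaussian quadratic forms with fourth moments $12+48\,\tr A_i^4\le60$, and
\begin{equation}\label{eq:moments}
\EE\ip{A_i}Y\ip{A_j}Y=2\delta_{ij},\qquad\EE\|Y\|_F^4\le60r^2.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
We have $\|\hat\Theta-\Theta_0\|\le d_0|\hat\Theta-\Theta_0|_\infty$, while $d_0\eta\to0$ and $\eta/\theta_0\to0$. So for $\cA_1$ it suffices to show that, with high probability, $|R|_\infty\le a$ and $|\hat\Theta-\Theta_0|_\infty=O(\eta)$.

\emph{Case (a).} By Lemma~\ref{lem:cx}, \eqref{eq:tail} applies conditionally on $\hat\Sigma$ to $W'=c\,\hat\Sigma^{-1/2}R\hat\Sigma^{-1/2}$. Thus with high probability $c|R_{jk}|\le5\eta(S_{jj}S_{kk})^{1/2}$ for all $j,k$. As $c\to1$, \eqref{eq:entries} gives $|R|_\infty\le6C\eta$ for large $n$.

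Use the notation of \eqref{eq:reg}, padding $\beta_k$ and $\hat\beta_k$ with zeros to length $p$. Let $V$ have columns $(e_k-\beta_k)/\sqrt{s_k}$, let $Z$ have columns $(\beta_k-\hat\beta_k)/\sqrt{s_k}$, and let $\Gamma=\mathrm{diag}(s_k/\hat s_k)$. Then $\Theta_0=VV^T$, so $\|V\|=1$, and
\begin{equation}\label{eq:chol}
\hat\Theta-\Theta_0=ZV^T+VZ^T+ZZ^T+(V+Z)(\Gamma-I)(V+Z)^T.
\end{equation}
Since $n\hat s_k/s_k\sim\chi^2_{n_k}$ and $d_0/n=o(\eta)$, chi-square tail bounds give $\|\Gamma-I\|=O(\eta)$ with high probability.

Given $x_1,\dots,x_{k-1}$, the part of the $k$th column of $Z$ indexed by $\pa(k)$ has law $N(0,S_{\pa(k),\pa(k)}^{-1}/n)$. Form $Z'$ by setting this column to zero unless $S_{\pa(k),\pa(k)}\succeq I/2$, an event determined by $x_1,\dots,x_{k-1}$. By \eqref{eq:entries} and $d_0\eta\to0$, we have $Z'=Z$ with high probability. For a fixed vector $v$ of length at most $1$, the sum $\sum_kZ'_{jk}v_k$ has conditionally centered Gaussian increments with variances at most $2v_k^2/n$. It therefore exceeds $4\eta$ in absolute value with probability at most $2p^{-4}$. Taking for $v$ the coordinate vectors and the rows of $V$, we obtain $|Z|_\infty\le4\eta$ and $|ZV^T|_\infty\le4\eta$ with high probability.

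Each row and column of $Z$ has at most $d_0$ nonzero entries. Hence $\|Z\|\le4d_0\eta=o(1)$ and $|ZZ^T|_\infty\le16d_0\eta^2=o(\eta)$. Now \eqref{eq:chol} gives $|\hat\Theta-\Theta_0|_\infty=O(\eta)$.

\emph{Cases (b) and (c).} We will choose the norm in Lemma~\ref{lem:fix} so that
\begin{equation}\label{eq:small}
\Lambda w=o_P(1),\qquad\Lambda w^2=o_P(\eta).
\end{equation}
Then $\|A\|$ and $\|\cP W\|$ are $o_P(1)$, while $\|Q(A)\|$ and $\|\cP Q(A)\|$ are $o_P(\eta)$. By \eqref{eq:fix} and \eqref{eq:entries}, it follows that $|R-R_0|_\infty=o_P(\eta)$, $|R|_\infty\le5C\eta+o_P(\eta)$ and $|\hat\Theta-\Theta_0|_\infty\le5\eta+o_P(\eta)$. These bounds give both assertions of the lemma.

In case (b), take $\|M\|_\diamond=(\tr M^4)^{1/4}$. This norm is at most the Frobenius norm, and $\|Q(M)\|_F\le2\|M\|_\diamond^2$ when $\|M\|\le\frac12$. So we may take $\Lambda=2$. Let $\Phi=\sum_iA_i^2$, so that $\EE Y^2=2\Phi$ and $\tr\,\Phi=r$. Expand the fourth power of the average and use $\tr(Y_1Y_2Y_1Y_2)\le\tr(Y_1^2Y_2^2)$ and \eqref{eq:moments}. This gives
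\[
\EE w^4\le\frac{60r^2}{n^3}+\frac{12\,\tr\,\Phi^2}{n^2}\le\frac{60r^2}{n^3}+\frac{12r\|\Phi\|}{n^2}.
\]
Clearly $\|\Phi\|\le r$. For a second bound, write $A_i=\tilde B_i$, take a unit vector $v$, and let $u=\Sigma_0^{1/2}v$. Let $u^{(j)}$ agree with $u$ at node $j$ and its neighbors and vanish elsewhere. Then $(B_iu)_j=\ip{A_i}{\Theta_0^{1/2}e_j(u^{(j)})^T\Theta_0^{1/2}}$. By Bessel's inequality,
\[
v^T\Phi v\le K\sum_j\sum_i(B_iu)_j^2\le K\sum_j\|u^{(j)}\|^2\le Kd_0\|u\|^2\le d_0K^2.
\]
Under (b) we thus have $r\|\Phi\|=O(n)$ and $r=O(n)$. Hence $\EE w^4=O(1/n)=o(\eta^2)$, which gives \eqref{eq:small}.

In case (c), take the spectral norm. For symmetric $M$, write $\cP M=\tilde B$ with $B\in\cL(E_0)$. Then $\|\cP M\|\le Kd_0|B|_\infty$. On $\Delta\cup E_0$, the matrix $\Sigma_0B\Sigma_0$ agrees with $\Sigma_0^{1/2}M\Sigma_0^{1/2}$, whose entries are at most $C\|M\|$ in absolute value. Thus $\|\cP M\|\le C\nu d_0K\|M\|$. As $\cP I=I$, we have $C\nu d_0K\ge1$, and we may take $\Lambda=2C\nu d_0K$. By \eqref{eq:entries}, $w\le5d_0K\eta$ with high probability. Condition (c) says that $\nu(d_0K)^3\eta\to0$, which gives \eqref{eq:small}.
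\end{proof}

\subsection{Proof of the bound (\ref{eq:nu})}\label{app:nu}

We use the decay of inverses of sparse matrices, in the spirit of \cite{demko}. Let $M=\Theta_0\otimes\Theta_0$, whose spectrum lies in $[K^{-2},1]$. Partition its indices into the block $1=\Delta\cup E_0$ and the complementary block $2$. The Schur complement formula and a Neumann series give
\[
\big((\Sigma_0\otimes\Sigma_0)_{11}\big)^{-1}=M_{11}-\sum_{t\ge0}M_{12}(I-M_{22})^tM_{21}.
\]
The constant $\nu$ is at most the largest absolute row sum of this matrix. The $t$th summand has spectral norm at most $(1-K^{-2})^t$, and at most $\mathrm{vol}(t+2)^2$ nonzero entries in each row. By the Cauchy--Schwarz inequality, its absolute row sums are at most $\mathrm{vol}(t+2)(1-K^{-2})^t$. Likewise those of $M_{11}$ are at most $\mathrm{vol}(1)$. \qed

\subsection{Proof of Theorem~\ref{thm:3}}\label{app:examples}

\emph{Part (i).} Let $\hat\rho_{jk}=S_{jk}/(S_{jj}S_{kk})^{1/2}$. Adding $\{j,k\}$ to the empty graph raises $2\hat l$ by $-n\log(1-\hat\rho_{jk}^2)$. Here $1-\hat\rho^2_{jk}\sim\mathrm{Beta}(\frac{n-1}2,\frac12)$, so this gain has density
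\[
\frac{e^{-x(n-1)/(2n)}\,(1-e^{-x/n})^{-1/2}}{n\,\mathrm B(\frac{n-1}2,\frac12)}\ \ge\ c_1x^{-1/2}e^{-x/2},\qquad x>0,
\]
for an absolute constant $c_1>0$. For some $\delta>0$ we eventually have $\pi_n\le4(1-\delta)\log p$. The expected number of gains exceeding $\pi_n$ is then at least of order $p^{2\delta}/\sqrt{\log p}$, which tends to infinity. By rotation invariance the gains are pairwise independent, so Chebyshev's inequality completes the proof.

\medskip
\emph{Part (ii).} On the true edge, $|\hat\rho_{jk}|=\theta_0+O_P(n^{-1/2})=o_P(1)$. Deleting this edge lowers $2\hat l$ by at most $(1+o_P(1))(\sqrt{\pi_n/2}+O_P(1))^2$. This is less than $\pi_n$ with high probability.

\medskip
\emph{Part (iii).} The eigenvalues of $\Omega$ lie in $[\frac12,\frac32]$, and the matrix of regression coefficients on the hubs has norm $\beta\sqrt{2k}=1$. So $K$ and $\lambda_{\max}$ are bounded. The nonzero off-diagonal entries of $\Theta_0$ are $-\beta$ and
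\[
(\Theta_0)_{12}=\Omega_{12}+k\beta^2=\frac k{2(n+k)}.
\]
Hence $\theta_0^{-2}=O(k+n^2/k^2)=o(n/\log n)$, as claimed.

Let $\hat\Omega=\Omega+O_P(n^{-1/2})$ be the inverse sample covariance matrix of the hubs. In the notation of \eqref{eq:reg},
\[
\hat\Theta_{12}=\hat\Omega_{12}+\sum_{j=3}^p\hat\beta_{j1}\hat\beta_{j2}/\hat s_j.
\]
Given the hubs, the variables $\hat\beta_j\sim N((\beta,\beta)^T,\hat\Omega/n)$ and $n\hat s_j\sim\chi^2_{n-2}$ are all independent. The conditional mean of $\hat\Theta_{12}$ is therefore
\[
\hat\Omega_{12}+\frac n{n-4}\Big(\frac12+\frac kn\hat\Omega_{12}\Big)=\Big(1+\frac kn\Big)\Omega_{12}+\frac12+O_P(n^{-1/2})=O_P(n^{-1/2}).
\]
Its conditional variance is $O_P(k\beta^2/n+k/n^2)=O_P(1/n)$. Thus $\hat\Theta_{12}=O_P(n^{-1/2})$.

Take $B=-\hat\Theta_{12}(e_1e_2^T+e_2e_1^T)$ in \eqref{eq:lr}. We have $\ip BR=0$, and by \eqref{eq:quad}, $\psi_{\hat\Sigma}(B)\le4\hat\Theta_{12}^2S_{11}S_{22}$ with high probability. Deleting $\{1,2\}$ therefore lowers $2\hat l$ by $O_P(1)$, while the penalty falls by $\pi_n\to\infty$.

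\medskip
\emph{Part (iv).} We show that adding $\{1,2\}$ raises $\hat l$ by a positive power of $n$. Note that $p=9k-1$ and $r\asymp k$.

\emph{Step 1: a computation at $\Theta_*$.} Put $u_v=e_v$ if $v$ is the root or one of the $b_t$. For every other node put $u_v=\rho u_{\pa(v)}+\sqrt{1-\rho^2}\,e_v$, where $\pa(v)$ is its parent in the tree. The matrix $L$ with rows $u_v^T$ satisfies $LL^T=\Theta_*^{-1}$. Let $\cP_*$ be the orthogonal projection onto $\tilde\cL_*=\{L^TBL:B\in\cL(E_0)\}$. This space has an orthonormal basis $(A^*_i)$ consisting of all matrices $e_ve_v^T$ and the matrices $(e_vy^T+ye_v^T)/\sqrt2$ of the following two kinds:
\begin{itemize}
\item $v$ is a tree node other than the root, and $y=u_{\pa(v)}$;
\item $v=b_t$, and $y$ runs through an orthonormal basis of $V_t=\mathrm{span}(u_{i_t},u_{i_t'},u_{j_t},u_{j_t'})$.
\end{itemize}
Indeed, these matrices are orthonormal, they lie in $\tilde\cL_*$, and there are $r$ of them.

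Let $U_*=e_1e_2^T+e_2e_1^T$. Every $A^*_i$ has a zero $(1,2)$ entry, so $\cP_*U_*=0$. Also $U_*=L^TBL$ for a matrix $B$ supported on the root and its two children, and this $B$ lies in $\cL(E_0\cup\{\{1,2\}\})$.

The square of $(e_vy^T+ye_v^T)/\sqrt2$ is $(e_ve_v^T+yy^T)/2$. No $u_v$ has both of its coordinates $1$ and $2$ nonzero. Writing $\Pi_t$ for the projection matrix onto $V_t$, we obtain
\[
\tau_*:=\sum_i\tr\big(U_*(A_i^*)^2\big)=\sum_{t=1}^k(\Pi_t)_{12}.
\]
The space $V_t$ is spanned by the two sibling differences and the two sibling averages. The differences are orthogonal to the averages and to $e_1$ and $e_2$. The averages have squared length $g=(1+\rho^2)/2$ and inner product $\rho^{2h}$. Their coordinates at nodes $(1,2)$ are $(f,0)$ and $(0,f)$, where $f=\rho^{h-1}\sqrt{1-\rho^2}$. Inverting their Gram matrix gives
\begin{equation}\label{eq:tau}
\tau_*=-\frac{kf^2\rho^{2h}}{g^2-\rho^{4h}},\qquad|\tau_*|\asymp k\rho^{4h}\asymp k^{1-4\alpha}.
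\end{equation}

\emph{Step 2: passing to $\Theta_0$.} We have $L^Te_{b_t}=e_{b_t}$ and $L^Tv_t=\sqrt{1-\rho^2}\,v_t$, and these vectors have disjoint supports. Hence $\|L^T\Theta_0L-I\|\le2\theta$, that is,
\[
(1-2\theta)\Theta_*\preceq\Theta_0\preceq(1+2\theta)\Theta_*.
\]
The matrix $\Theta_*$ has bounded entries and bounded degree. So for large $n$, $\Theta_0$ is positive definite, $\sigma^2_{\max}$ and $\lambda_{\max}$ are bounded, and $\theta_0=\theta$. The left side of \eqref{eq:old} is of order $k^{1+10\alpha}\log k$, which is $o(n)$ by \eqref{eq:alpha}.

Let $G=(L^T\Theta_0L)^{-1/2}$, so that $\|G-I\|=O(\theta)$ and $\Sigma_0=(LG)(LG)^T$. We use $LG$ in place of $\Sigma_0^{1/2}$, which only conjugates $\tilde B$, $W$ and $A$ by a fixed orthogonal matrix. Then $\tilde\cL=G\tilde\cL_*G$. As operators for the Frobenius norm, the map $M\mapsto GMG$ and its inverse are within $O(\theta)$ of the identity. Therefore $\cP-\cP_*=\cP(I-\cP_*)-(I-\cP)\cP_*$ has operator norm $O(\theta)$.

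Put $U=(I-\cP)(GU_*G)$. Then $\cP U=0$, $\|U-U_*\|_F=O(\theta)$, and $U=\tilde B_0$ for some $B_0\in\cL(E_0\cup\{\{1,2\}\})$. With $(A_i)$ an orthonormal basis of $\tilde\cL$, let $\tau=\sum_i\tr(UA_i^2)$. This is the trace of the composition of $\cP$ with $M\mapsto(UM+MU)/2$, and $\tau_*$ has the same form. Both projections have rank $r$, so $|\tau-\tau_*|=O(r\theta)=O(k^{1-5\alpha})$. By \eqref{eq:tau}, $|\tau|\asymp k^{1-4\alpha}$.

\emph{Step 3: the gain in likelihood.} Apply Lemma~\ref{lem:fix} with the Frobenius norm and $\Lambda=2$. By \eqref{eq:moments}, $w^2=O_P(k/n)=o_P(1)$. From \eqref{eq:fix} we get $\|A+\cP W\|_F\le8w^2$, and hence $\|Q(A)-(\cP W)^2\|_F=O(w^3)$. Since $\cP U=0$,
\[
s:=\ip{B_0}R=\ip UW-\ip U{Q(A)}=-\ip U{(\cP W)^2}+O_P\big(n^{-1/2}+(k/n)^{3/2}\big).
\]
The term $\ip U{(\cP W)^2}$ is a quadratic form in the coordinates of $\cP W$. Its matrix $(\tr(UA_iA_j))_{i,j}$ has trace $\tau$ and spectral norm at most $\|U\|=O(1)$. By \eqref{eq:moments}, its mean is $2\tau/n$. Separating the terms that involve two observations from those that involve one shows that its variance is $O(r/n^2+r^2/n^3)=o(1/n)$. By \eqref{eq:alpha}, $k^{1-4\alpha}/n$ dominates both $n^{-1/2}$ and $(k/n)^{3/2}$. Thus
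\[
s=-\frac{2\tau}n\,(1+o_P(1)).
\]

For large $n$ we have $\|U\|_F^2\le3$, and with high probability $\hat\Sigma\preceq2\Sigma_0$. Take $B=-tB_0$ with $t=s/24=o_P(1)$. By \eqref{eq:mono} and \eqref{eq:quad}, $\psi_{\hat\Sigma}(B)\le12t^2$ with high probability. Then \eqref{eq:lr} gives
\[
\hat l(E_0\cup\{\{1,2\}\})-\hat l(E_0)\ge\frac n2\,(ts-12t^2)=\frac{ns^2}{96}.
\]
With high probability the right side is of order $n^{\kappa(2-8\alpha)-1}$. By \eqref{eq:alpha} this is a positive power of $n$, whereas $\pi_n=O(\log n)$. \qed

\end{document}
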